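\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\z}{{\mathbb Z}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\lo}{\longrightarrow}
\newcommand{\black}{{\blacksquare}}

\begin{document}

\title{Resolving rational cohomological dimension \\
by branched coverings of spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Levin proved that every compact metric space of rational cohomological
dimension $n$ is the quotient of an $n$-dimensional compact metric space by
an action of a Cantor group, and that for $n=1$ there is a free such action.
We give a short proof. All $n\geq 1$ are treated by one explicit
construction, which repeatedly pulls back cyclic branched coverings of $S^n$.
\\\\
{\bf Keywords:} Cohomological Dimension, Transformation Groups, Branched Coverings
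\bigskip
\\
{\bf Math. Subj. Class.:} 55M10, 22C05 (54F45)
\end{abstract}

\section{Introduction}

All maps and group actions below are continuous, and the word compactum stands
for a compact metric space. We write $\dim$ for covering dimension and $H^*$
for \v Cech cohomology with rational coefficients. A topological group whose
underlying space is a Cantor set is called a Cantor group.

For a non-empty compactum $X$, the least $n\geq 0$ with $H^{n+1}(X,A)=0$ for
all closed $A\subset X$ is its rational cohomological dimension $\dim_\q X$.
This number can be much smaller than $\dim X$: it equals $1$ for some infinite
dimensional compacta. Resolution theorems account for such gaps by presenting
$X$ as the image, under a map of a special kind, of a compactum whose covering
dimension is the expected one. For integral coefficients Edwards and Walsh
\cite{walsh} obtained cell-like maps. For rational coefficients and $n\geq 2$
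Levin \cite{levin-rational} obtained maps with rationally acyclic fibers. Our
subject is a later theorem of Levin, in which the map is an orbit map.

\begin{theorem}{\rm (\cite{levin-cantor})}
\label{main-theorem}
Every compactum $X$ with $\dim_\q X=n$ is the orbit space $Z/\Gamma$ of an
action of a Cantor group $\Gamma$ on a compactum $Z$ with $\dim Z=n$.
If $n=1$, the action can be chosen free.
\end{theorem}

The proof in \cite{levin-cantor} is a reduction to dimension one. For
$n\geq 2$, Dranishnikov's splitting theorem divides $X$ into a set of dimension
at most $n-2$ and countably many compacta of rational dimension at most $1$.
Each of these compacta is enlarged to a connected one and resolved by a tower of
finite coverings. The coverings are found by approximating a free action by an
action on a polyhedron and passing to a normal subgroup of a fundamental group,
and they are then glued to the rest of the space. Finally the resolutions are
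combined, and the dimension is estimated by the Hurewicz and Urysohn--Menger
theorems.

For $n\geq 2$ Levin \cite{levin-abelian} gave a second proof, which has the
advantage of producing an abelian group. It rests on the resolution theorem of
Dranishnikov and West \cite{dranish-west}, the Dydak--Levin theorem on maps to
$M(\z/p,1)$, the Dranishnikov--Uspenskij theorem on light maps, Dydak's union
theorem, a criterion for finite dimensionality, and Bockstein theory.

We work directly with $S^n$ and need none of these tools. Let
$\psi_m:S^n\lo S^n$ be the standard $m$-fold cyclic branched covering. The main
observation is that, in spite of the branching, any two lifts of a map through
$\psi_m$ are homotopic (Proposition \ref{lifts}). So if $\psi_m\circ f$ extends,
then $f$ itself extends after we pull back $\psi_m$ along the extension. A
single formula, (\ref{formula}) below, makes this step equivariant, and an
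inverse limit finishes the proof. Freeness for $n=1$ comes from the fact that
$\psi_m$ is then unbranched. As in both earlier proofs, the homotopy theoretic
input is Serre's computation of the rational homotopy groups of spheres.

Several ideas are borrowed. Pulling back a covering of the circle to solve an
extension problem is due to Levin \cite[Proposition 3.1]{levin-cantor}; the form
closest to ours is \cite[Proposition 2.8]{levin-abelian}. The scheme of solving
countably many extension problems along a tower of finite group actions is also
that of \cite{levin-cantor}. Our Proposition \ref{rational} is a version of
\cite[Propositions 2.5 and 2.7]{levin-cantor}, and we prove it in full. (The
numbers refer to the arXiv versions.) Formula (\ref{formula}) combines Cole's
way of adjoining roots to continuous functions \cite{cole} (see also
\cite{bdkk}) with the classical use of a wreath product to make a composition of
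coverings regular. Branched coverings of polyhedra already occur in
\cite{dranish-west}.

Our group is an inverse limit of iterated wreath products of finite cyclic
groups. It is therefore prosolvable, but it is not abelian. We do not reprove
the abelian refinement in \cite{levin-abelian}, nor do we address the question,
left open there, whether that refinement holds for $n=1$.

\section{Preliminaries}

A partial map on a compactum $Y$ is a map $f$ defined on a closed subset
$A\subset Y$. It is extendable if it extends over $Y$. Its pull-back along a map
$\beta:Y'\lo Y$ is the partial map $f\circ\beta$ with domain $\beta^{-1}(A)$.
Pull-backs of extendable partial maps are extendable. We recall that two maps
to a sphere which are nowhere antipodal are homotopic.

Apart from general properties of \v Cech cohomology, we rely on four classical
results. In the first three, $Y$ is a compactum.

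\begin{theorem}{\rm (\cite[Chapter VI]{hw})}
\label{covering-dimension}

(i) $\dim Y\leq n$ if and only if all partial maps from $Y$ to $S^n$ are
extendable.

(ii) A partial map from $Y$ to $S^n$ which is homotopic to an extendable one is
extendable.
\end{theorem}

\begin{theorem}{\rm (\cite[Section 1]{dranish-atlas}, \cite{kuzminov})}
\label{cohomological-dimension}
Let $A$ be closed in $Y$.

(i) $\dim_\q A\leq\dim_\q Y\leq\dim Y$, and $H^j(Y,A)=0$ for all $j>\dim_\q Y$.

(ii) If $Y$ is a finite union of closed sets of $\dim_\q\leq n$, then
$\dim_\q Y\leq n$.

(iii) If $j\geq 1$ and $H^{j+1}(Y,A)=0$, then every map $A\lo K(\q,j)$ extends
over $Y$.
\end{theorem}

\begin{theorem}{\rm (transfer, \cite[Chapter III, \S 7]{bredon})}
\label{transfer}
If a finite group $G$ acts on $Y$ with orbit map $\pi$, then
$\pi^*:H^*(Y/G,A)\lo H^*(Y,\pi^{-1}(A))$ is injective for every closed
$A\subset Y/G$.
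\end{theorem}

\begin{theorem}{\rm (Serre, see \cite[Sections 9 and 15]{fht})}
\label{serre}
Let $n\geq 1$ and let $T$ be the rational $n$-sphere, that is, the mapping
telescope of self-maps of $S^n$ of degrees $2,3,4,\dots$ Then $\pi_n(T)\cong\q$,
also $\pi_{2n-1}(T)\cong\q$ if $n$ is even, and all other homotopy groups of $T$
vanish.
\end{theorem}

For $n\geq 1$ regard $S^n$ as the unit sphere of $\C\times\R^{n-1}$. The group
of unit complex numbers acts on it by $\lambda\cdot(z,t)=(\lambda z,t)$, and the
action is free if $n=1$. Let $C_m$ be the subgroup of $m$-th roots of unity, and
define
$$\psi_m:S^n\lo S^n,\qquad \psi_m(rw,t)=(rw^m,t)\qquad (r\geq 0,\ |w|=1).$$
The map $\psi_m$ is onto and has degree $m$, its fibers are the orbits of $C_m$,
and $\psi_l\circ\psi_m=\psi_{lm}$. Restricting $w$ to each of $2m$ equal closed
arcs of the circle, we cover $S^n$ by $2m$ closed {\em sectors}, on each of which
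$\psi_m$ is one-to-one.

\begin{proposition}
\label{rational}
Let $n\geq 1$ and let $f:A\lo S^n$ be a partial map on a compactum $Y$ with
$\dim_\q Y\leq n$. Then $\psi_m\circ f$ is extendable for some $m\geq 2$.
\end{proposition}
{\bf Proof.} Let $T$ be the telescope of $\psi_2,\psi_3,\dots$ We first check
that every map $A\lo T$ extends over $Y$ up to homotopy. For odd $n$ we have
$T\simeq K(\q,n)$, and Theorem \ref{cohomological-dimension} applies.

For even $n$, Theorem \ref{serre} and the Postnikov decomposition identify $T$,
up to homotopy equivalence, with the homotopy fiber of a map
$q:K(\q,n)\lo K(\q,2n)$. A map from $A$ to this fiber consists of a map
$a:A\lo K(\q,n)$ and a homotopy from $q\circ a$ to the constant map at the base
point. Extend $a$ to $\bar a:Y\lo K(\q,n)$. The homotopy, together with
$q\circ\bar a$ on $Y\times\{0\}$ and the constant map on $Y\times\{1\}$, is a map
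to $K(\q,2n)$ from $B=(A\times I)\cup(Y\times\partial I)$, where $I=[0,1]$. It
extends over $Y\times I$, because
$$H^{2n+1}(Y\times I,B)\cong H^{2n}(Y,A)=0.$$
This extension and $\bar a$ form the required map from $Y$ to the fiber.

Now view $f$ as a map to the first sphere of $T$. We obtain a map $Y\lo T$ and a
homotopy from its restriction on $A$ to $f$. By compactness both take values in
the finite telescope of $\psi_2,\dots,\psi_k$ for some $k\geq 2$. The collapse
of this finite telescope onto its last sphere equals $\psi_{k!}$ on the first
sphere. Hence $\psi_{k!}\circ f$ is homotopic to an extendable map, and so is
extendable. $\black$

\section{Proof of Theorem \ref{main-theorem}}

\begin{proposition}
\label{lifts}
Let $n\geq 1$. If maps $u,v:B\lo S^n$ satisfy $\psi_m\circ u=\psi_m\circ v$,
then they are homotopic.
\end{proposition}
{\bf Proof.} Choose a unit complex number $\lambda$ with $-\lambda\notin C_m$.
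Let $b\in B$ and $v(b)=(z,t)$. Then $u(b)=(\zeta z,t)$ for some $\zeta\in C_m$.
If $u(b)$ were antipodal to $\lambda\cdot v(b)=(\lambda z,t)$, we would have
$t=0$, hence $z\neq 0$ and $\zeta=-\lambda$, which is impossible. So $u$ is
homotopic to $\lambda\cdot v$. Moving $\lambda$ to $1$ along the circle gives a
homotopy from $\lambda\cdot v$ to $v$. $\black$

\begin{proposition}
\label{step}
Let $n\geq 1$, let a finite group $G$ act on a compactum $Y$ with
$\dim_\q Y\leq n$, and let $f:A\lo S^n$ be a partial map on $Y$. Then there are
a finite group $G'$ acting on a compactum $Y'$, an epimorphism $\alpha:G'\lo G$
with non-trivial kernel, and a surjective map $\beta:Y'\lo Y$ such that

(i) $\beta(g'y')=\alpha(g')\beta(y')$ for $g'\in G'$, $y'\in Y'$, and the fibers
of $\beta$ are the orbits of $\ker\alpha$;

(ii) if $n=1$ and $G$ acts freely, then $G'$ acts freely;

(iii) $\dim_\q Y'\leq n$;

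(iv) the pull-back of $f$ along $\beta$ is extendable.
\end{proposition}
{\bf Proof.} By Proposition \ref{rational}, for some $m\geq 2$ the map
$\psi_m\circ f$ has an extension $\phi:Y\lo S^n$. Put
\begin{equation}
\label{formula}
Y'=\{(y,s)\in Y\times(S^n)^G:\ \psi_m(s_g)=\phi(gy)\ \text{for all}\ g\in G\}
\end{equation}
and $\beta(y,s)=y$. Let $G'=(C_m)^G\rtimes G$ be the wreath product, with
multiplication $(\zeta,h)(\zeta',h')=((\zeta_g\zeta'_{gh})_{g\in G},\,hh')$,
and put $\alpha(\zeta,h)=h$. Since $\psi_m(\zeta_g\cdot s_{gh})=\phi(ghy)$ for
$(y,s)\in Y'$, the rule
$$(\zeta,h)(y,s)=(hy,\,(\zeta_g\cdot s_{gh})_{g\in G})$$
defines an action of $G'$ on $Y'$.

(i) The identity is clear. The fiber of $\beta$ over $y$ is
$\{y\}\times\prod_g\psi_m^{-1}(\phi(gy))$. It is non-empty and is a single orbit
of $(C_m)^G=\ker\alpha$.

(ii) If $(\zeta,h)$ fixes $(y,s)$, then $hy=y$, so $h$ is the identity $e$ of
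$G$. Then $\zeta_g\cdot s_g=s_g$ in $S^1$, so $\zeta_g=1$ for all $g$.

(iii) Prescribe for each $g\in G$ a sector that is to contain $s_g$. This
defines a closed subset of $Y'$ on which $\beta$ is one-to-one, and which
therefore embeds in $Y$. These finitely many subsets cover $Y'$, and Theorem
\ref{cohomological-dimension} applies.

(iv) Define $u:Y'\lo S^n$ by $u(y,s)=s_e$. On $\beta^{-1}(A)$ we have
$\psi_m\circ u=\phi\circ\beta=\psi_m\circ f\circ\beta$. By Proposition
\ref{lifts}, $f\circ\beta$ is homotopic to the restriction of $u$, and hence it
is extendable. $\black$
\\\\
{\bf Proof of Theorem \ref{main-theorem}.} If $n=0$, then $H^1(X,A)=0$ for every
two-point set $A$, so locally constant functions separate the points of $X$.
Thus $\dim X=0$, and we take $\Gamma=(\z/2)^{\mathbb N}$ and $Z=X\times\Gamma$.
Assume that $n\geq 1$.

Starting from $Y_0=X$ and the trivial group $G_0$, we construct compacta $Y_k$
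of $\dim_\q\leq n$ with actions of finite groups $G_k$. As soon as $Y_i$ is
defined, fix a sequence $h_{i,0},h_{i,1},\dots$ which is uniformly dense in the
space of maps $Y_i\lo\R^{n+1}$, and consider the partial maps
$$f_{i,j}=h_{i,j}/|h_{i,j}|:A_{i,j}\lo S^n,\qquad
A_{i,j}=\{y\in Y_i:|h_{i,j}(y)|\geq 1/2\}.$$
At step $k\geq 1$ write $k=2^i(2j+1)$, and note that $i\leq k-1$. Apply
Proposition \ref{step} to $Y_{k-1}$, $G_{k-1}$ and the pull-back of $f_{i,j}$ to
$Y_{k-1}$. This gives $Y_k$, $G_k$ and the bonding maps $Y_k\lo Y_{k-1}$ and
$G_k\lo G_{k-1}$.

Let $Z=\varprojlim Y_k$ and $\Gamma=\varprojlim G_k$. The projections
$p_k:Z\lo Y_k$ and $\Gamma\lo G_k$ are onto. Since every $G_k\lo G_{k-1}$ has
non-trivial kernel, $\Gamma$ is a Cantor group. By (i) it acts on $Z$
coordinatewise, and by (ii) the action is free if $n=1$. It remains to check
three statements.

{\em The orbit space is $X$.} By (i) and induction, the fibers of $Y_k\lo X$ are
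the orbits of $G_k$. In particular $p_0$ is $\Gamma$-invariant. If
$p_0(z)=p_0(z')$, then the closed sets
$\{\gamma\in\Gamma:p_k(\gamma z)=p_k(z')\}$ are non-empty and decrease with $k$.
An element of their intersection takes $z$ to $z'$. So the fibers of $p_0$ are
the orbits of $\Gamma$, and by compactness $p_0$ identifies $Z/\Gamma$ with $X$.

{\em The dimension of $Z$ is at most $n$.} Let $f:A\lo S^n$ be a partial map on
$Z$, and extend it to $F:Z\lo\R^{n+1}$. By the Stone--Weierstrass theorem, the
real functions that factor through some $p_i$ are dense in $C(Z)$. Hence
$|h_{i,j}\circ p_i-F|<1/2$ for some $i$ and $j$. Then $p_i(A)\subset A_{i,j}$,
and $f$ and $f_{i,j}\circ p_i$ are nowhere antipodal on $A$, so they are
homotopic there. By (iv) the pull-back of $f_{i,j}$ to $Y_k$ is extendable for
$k=2^i(2j+1)$, and therefore so is its pull-back to $Z$. By Theorem
\ref{covering-dimension}, $f$ is extendable and $\dim Z\leq n$.

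{\em The dimension of $Z$ is at least $n$.} Since $\dim_\q X=n$, there is a
non-zero class in $H^n(X,A)$ for some closed $A\subset X$. By Theorem
\ref{transfer} its pull-back to every $Y_k$ is non-zero. By the continuity of
\v Cech cohomology, $H^n(Z,p_0^{-1}(A))\neq 0$. Thus
$\dim Z\geq\dim_\q Z\geq n$. $\black$

\end{document}
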